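# Probing supersymmetry breaking with exact flavour invariants of the Renormalisation Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rules built from Renormalisation Group invariants test the mechanism of supersymmetry breaking with low-energy data. The standard ones require flavour-diagonal soft terms and neglect the light Yukawa couplings. Without these approximations, four invariants containing scalar masses were known. We construct 23, valid at one loop for arbitrary flavour mixing and CP phases. In particular, the squark soft terms combine into a matrix that obeys a Lax equation. Flavour-universal boundary conditions then imply 37 exact sum rules, of which 11 appear to be new. They survive arbitrary flavour-blind physics at intermediate scales, and we prove that no further sum rule has this property. The 11 new rules are also preserved by every two-loop term that contains a gauge coupling. Finally, we give exact tests of scalar mass unification and gauge mediation.

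## 1 Introduction

Models of supersymmetry breaking predict relations between the soft parameters at a scale that no collider can reach. Renormalisation Group invariants (RGIs) carry such relations down to low energies, where they become sum rules. Hetzel [1], in work published with Beenakker [2], derived sum rules of this kind for the Minimal Supersymmetric Standard Model (MSSM).

That analysis has three restrictions. It takes the soft terms to be real and flavour-diagonal, and keeps only the third-generation Yukawa couplings. It assumes that the MSSM holds up to the scale of supersymmetry breaking. It also works at one loop.

In this paper we remove the first restriction. For the tests of flavour-universality we also relax the second, prove that the resulting list is complete, and find how the new rules are broken at two loops.

Section 2 reviews earlier work and defines the class of theories. Section 3 lists the invariants. Section 4 contains the sum rules and a discussion, and we conclude in section 5. The derivations are in the appendices.

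### 1.1 Notation and conventions

A dot denotes the derivative with respect to $t=\log(\mu/\mu_0)/16\pi^2$. For $f=u,d,e$, the matrices $y_f$, $a_f$ and $m_f^2$ are the Yukawa couplings, trilinear couplings and singlet masses. The corresponding doublet $F=Q,Q,L$ has mass matrix $m_F^2$. We call these matrices the *flavour parameters*. We write $m^2_{H_e}\equiv m^2_{H_d}$ and

$$h_f=y_f^\dagger y_f,\qquad w_f=h_f^{-1},\qquad A_f=y_f^{-1}a_f .$$

As in Nature, the $y_f$ are invertible, the charged leptons are non-degenerate, and $\det[h_u,h_d]\neq0$.

## 2 How to probe the high scale

### 2.1 RGIs in the literature

The invariants used in [1,2] go back to Demir [3] and Carena et al. [4]. The closest work to ours is by Beenakker, van Daal, Kleiss and Verheyen [5]. For the unconstrained MSSM they obtain four one-loop invariants containing scalar masses, all through traces. They argue that the off-diagonal sfermion masses admit no invariants, and they find that few invariants survive at two loops. We shall see that off-diagonal invariants do exist. They are not polynomial, and the automated search of [5] was for monomials and polynomials.

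All-loop and approximate invariants of the supersymmetric couplings are given in [6]. The Jarlskog determinant is known to run multiplicatively [7], and exact flavour invariants of the Standard Model were found in [8]. Approximate relations between flavour-violating soft terms appear in [9,10].

We use the spurion description of soft terms [11]. The idea that an invariant of the supersymmetric couplings generates soft invariants is taken from [12]. Here we apply it to a conserved matrix.

### 2.2 Flavour-blind evolution

Define

$$\gamma_F=\sum_f h_f,\qquad \gamma_F'=2\sum_f y_f^\dagger a_f,\qquad x_f=a_f^\dagger a_f+y_f^\dagger m_f^2y_f+m_{H_f}^2h_f,$$

where the sums run over the $f$ that couple to $F$. The full one-loop equations [13] are

$$\begin{aligned}
\dot y_f&=y_f(2h_f+\gamma_F+\rho_f),\\
\dot a_f&=a_f(4h_f+\gamma_F+\rho_f)+y_f(2y_f^\dagger a_f+\gamma_F'+\rho_f'),\\
\dot m_F^2&=\{\gamma_F,m_F^2\}+2\textstyle\sum_f x_f+\chi_F,\\
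\dot m_f^2&=2\{y_fy_f^\dagger,m_f^2\}+4\big(a_fa_f^\dagger+y_fm_F^2y_f^\dagger+m_{H_f}^2y_fy_f^\dagger\big)+\chi_f .
\end{aligned}\tag{2.1}$$

The real numbers $\rho_f,\chi_i$ and the complex numbers $\rho_f'$ collect the gauge terms and the traces over families.

A **flavour-blind evolution** is a solution of (2.1) in which $\rho_f,\rho'_f,\chi_i,m_{H_u}^2,m_{H_d}^2$ are arbitrary piecewise continuous functions of $t$. This class includes:

- the MSSM and its singlet extension;
- extra multiplets without Yukawa couplings to quarks and leptons;
- extra family-universal $U(1)$ factors;
- as a limit, thresholds that shift the masses by multiples of the unit matrix and $a_f$ by multiples of $y_f$.

In the MSSM itself, with $b_a=(\tfrac{33}5,1,-3)$, Casimir invariants $C_a(i)$ and hypercharges $Y_i$,

$$\chi_i=-8\sum_aC_a(i)g_a^2|M_a|^2+\tfrac65Y_ig_1^2S,\qquad S=m_{H_u}^2-m_{H_d}^2+\mathrm{tr}(m_Q^2-2m_u^2+m_d^2-m_L^2+m_e^2).$$

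There $g_a^{-2}$ has derivative $-2b_a$, and the following quantities are invariant [1,5]:

$$I_{B_a}=\frac{M_a}{g_a^2},\qquad I_{Y_\alpha}=\frac S{g_1^2},\qquad I_{g_2}=\frac1{g_1^2}-\frac{33}{5g_2^2},\qquad I_{g_3}=\frac1{g_1^2}+\frac{11}{5g_3^2}.$$

## 3 Renormalisation Group invariants

### 3.1 Squarks

Let $N_f=y_f^{-1}(a_fw_fa_f^\dagger-m_f^2)(y_f^{\dagger})^{-1}$. Let $\langle\cdots\rangle$ denote an expression minus the same expression with $u\leftrightarrow d$. Define

$$\begin{aligned}
C&=\langle w_uw_d\rangle,\qquad\qquad C_1=-\langle A_uw_uw_d+w_uA_dw_d\rangle,\\
C_2&=\langle N_uw_d+w_uN_d+A_uw_uw_dA_d^\dagger+w_uA_u^\dagger A_dw_d-w_um_Q^2w_d\rangle,\\
K&=-\big(C_2+C_1C^{-1}C_1^\dagger\big)C^{-1}.
\end{aligned}\tag{3.1}$$

**Result 1** (appendix A). *Every flavour-blind evolution satisfies*

$$\dot K=[K,\,h_u+h_d]+\chi_Q+\chi_u+\chi_d .\tag{3.2}$$

The traceless part $K_0$ therefore obeys a Lax equation, and

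$$\mathrm{tr}\,K_0^2,\qquad \mathrm{tr}\,K_0^3\tag{3.3}$$

are RGIs. They are real, because $C$ and $KC$ are anti-Hermitian.

### 3.2 Sleptons

Choose $y_e=\mathrm{diag}(y_1,y_2,y_3)$ with $y_i>0$. The evolution preserves this basis. Write $h_i=y_i^2=1/w_i$, denote the entries of $a_e,m_L^2,m_e^2$ by $a_{ij},L_{ij},E_{ij}$, and put $A_i=a_{ii}/y_i$. Define

$$\begin{aligned}
D_{L_i}&=2L_{ii}-E_{ii}+\sum_{k\ne i}\frac{(2h_i+h_k)|a_{ik}|^2-(2h_k+h_i)|a_{ki}|^2}{(h_i-h_k)^2},\\
s_i&=L_{ii}+E_{ii}-|A_i|^2+\sum_{k\neq i}\frac{|a_{ik}|^2+|a_{ki}|^2}{h_i-h_k}.
\end{aligned}$$

For $i\ne j$ define

$$\alpha_{ij}=\frac{w_iA_i-w_jA_j}{w_i-w_j},\qquad \kappa_{ij}=\frac{w_is_i-w_js_j}{w_i-w_j}+|\alpha_{ij}|^2,\qquad n_{ij}=y_i^{5/3}y_j^{4/3}(w_i-w_j),$$

$$T_{ij}=y_iE_{ij}+y_jL_{ij}+y_i\sum_{k\neq i}\frac{a_{ik}a_{jk}^*}{h_i-h_k}+y_j\sum_{k\neq j}\frac{a_{ki}^*a_{kj}}{h_j-h_k}-\Big(\frac{2A_i+A_j}3-\alpha_{ij}\Big)a_{ji}^* .$$

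**Result 2** (appendix B). *Every flavour-blind evolution satisfies*

$$\dot\alpha_{ij}=\rho_e',\qquad\dot\kappa_{ij}=\chi_L+\chi_e,\qquad\dot D_{L_i}=2\chi_L-\chi_e,$$

*and conserves*

$$\frac{w_1-w_2}{w_2-w_3},\quad \alpha_{12}-\alpha_{23},\quad\kappa_{12}-\kappa_{23},\quad D_{L_1}-D_{L_2},\quad D_{L_1}-D_{L_3},\quad \frac{a_{ji}^*}{n_{ij}},\quad\frac{T_{ij}}{n_{ij}} .\tag{3.4}$$

These are 30 independent real quantities. Two of them are phases that a change of basis removes, which leaves 28.

The pair $T_{ij},T_{ji}^*$ determines $L_{ij}$ and $E_{ij}$, since the relevant determinant is $h_i-h_j$. Thus the off-diagonal slepton masses at any scale follow algebraically from the invariants and the diagonal couplings at that scale.

### 3.3 Flavour singlets

Consider the combinations

$$\begin{aligned}
\bar m_Q^2&=\tfrac19\mathrm{tr}(K+2m_Q^2-m_u^2-m_d^2),&\bar m_L^2&=\tfrac13(\kappa_{12}+D_{L_1}),\\
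\bar m_{ud}^2&=\tfrac19\mathrm{tr}(2K-2m_Q^2+m_u^2+m_d^2),&\bar m_e^2&=\tfrac13(2\kappa_{12}-D_{L_1}),
\end{aligned}$$

$$\bar m_H^2=m_{H_u}^2+m_{H_d}^2-\tfrac12\mathrm{tr}(3m_u^2+3m_d^2+m_e^2)+\tfrac92\bar m_{ud}^2+\tfrac32\bar m_e^2 .$$

The labels $ud$ and $H$ stand for sums over $u,d$ and over $H_u,H_d$.

Put $\xi_f=\mathrm{tr}(x_f+h_fm_F^2)$. The Yukawa terms in the derivatives of $\mathrm{tr}\,m_F^2$ and $\mathrm{tr}\,m_f^2$ are $2\sum_f\xi_f$ and $4\xi_f$. For $m_{H_u}^2$ and $m_{H_d}^2$ in the MSSM they are $6\xi_u$ and $6\xi_d+2\xi_e$. Together with Results 1 and 2, this shows that each $\bar m_r^2$ has derivative $\chi_r$.

Since $|M_a|^2$ and $S$ have logarithmic derivatives $4b_ag_a^2$ and $\tfrac{66}5g_1^2$, we obtain:

**Result 3.** *The unconstrained MSSM has the five one-loop invariants*

$$J_r=\bar m_r^2+\sum_ac_{ra}|M_a|^2-\tfrac1{11}Y_rS,\qquad c_{ra}=2C_a(r)/b_a.\tag{3.5}$$

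| $r$ | $c_{r1}$ | $c_{r2}$ | $c_{r3}$ | $Y_r$ |
|---|---|---|---|---|
| $Q$ | 1/198 | 3/2 | −8/9 | 1/6 |
| $ud$ | 10/99 | 0 | −16/9 | −1/3 |
| $L$ | 1/22 | 3/2 | 0 | −1/2 |
| $e$ | 2/11 | 0 | 0 | 1 |
| $H$ | 1/11 | 3 | 0 | 0 |

Scalar masses occur in 15 of the invariants (3.4), in the two invariants (3.3), in the five $J_r$ and in $I_{Y_\alpha}$. These 23 are independent. The first 17 are unaffected by shifts of the masses proportional to the unit matrix, while such shifts vary the last six independently.

### 3.4 Completeness

**Result 4** (appendix C). *Let $I$ be a smooth, basis-independent function of the flavour parameters.*

*(a) If every flavour-blind evolution conserves $I$, then near a generic point $I$ is a function of the $2+28=30$ invariants (3.3) and (3.4).*

*(b) If every flavour-blind evolution gives $\dot I=\sum_ic_i\chi_i$ with fixed constants $c_i$, then $c_u=c_d$.*

In case (b), $I$ is therefore a linear combination of $\bar m_Q^2,\bar m_{ud}^2,\bar m_L^2,\bar m_e^2$ plus a function of type (a). In particular, no such function runs in the way that $m^2_{\tilde u_1}-m^2_{\tilde d_1}$ does in the approximation of [1].

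## 4 Results

### 4.1 Flavour-universality

Suppose that at some scale $t_0$ all five mass matrices are proportional to the unit matrix and each $a_f$ is proportional to $y_f$. At that scale $K=m_Q^2+m_u^2+m_d^2$ (appendix A). All $\alpha_{ij}$ equal $A_e$, and all $\kappa_{ij}$ equal $m_L^2+m_e^2$. Results 1 and 2 then give, at every scale,

$$\begin{aligned}
&K_0=0&&\text{(8 real rules)},\\
&\alpha_{12}=\alpha_{23},\quad\kappa_{12}=\kappa_{23}&&\text{(3 real rules)},\\
&D_{L_1}=D_{L_2}=D_{L_3}&&\text{(2 real rules)},\\
&a_{ij}=L_{ij}=E_{ij}=0\quad(i\neq j)&&\text{(24 real rules)}.
\end{aligned}\tag{4.1}$$

The last line expresses lepton flavour conservation, and the third is known from [4,5]. The first two lines are the 11 new rules. The first one holds with the full CKM matrix and for any $\tan\beta$.

The slepton rules say that there are complex numbers $\alpha,\beta$ and real numbers $c_L,c_e,\zeta$ such that

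$$A_i=\alpha+\beta h_i,\qquad L_{ii}=c_L+\zeta h_i+\tfrac13|\beta|^2h_i^2,\qquad E_{ii}=c_e+2\zeta h_i+\tfrac23|\beta|^2h_i^2 .\tag{4.2}$$

For example, the smuon–selectron splitting is fixed by the stau sector:

$$L_{22}-L_{11}=\frac{h_2-h_1}{h_3-h_1}\left[L_{33}-L_{11}-\frac{h_3-h_2}{3(h_3-h_1)}|A_3-A_1|^2\right].$$

**Result 5** (appendix C). *The 37 rules (4.1) are independent and complete. If a real-analytic, basis-independent function of the flavour parameters vanishes on all spectra reached by flavour-blind evolution from flavour-universal boundary conditions, then it vanishes wherever (4.1) holds.*

### 4.2 Scalar mass unification

From here on we assume MSSM running and flavour-universality at $t_0$. The $\bar m_r^2$ then coincide at $t_0$ with the corresponding soft masses, so (3.5) gives

$$\bar m_r^2=m_r^2(t_0)-\sum_ac_{ra}\big(|M_a|^2-|M_a(t_0)|^2\big)+\tfrac1{11}Y_r\big(S-S(t_0)\big).\tag{4.3}$$

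It is convenient to define

$$\begin{aligned}
D_{B-L}&=2\bar m_Q^2-\bar m_{ud}^2-2\bar m_L^2+\bar m_e^2,\qquad D_H=\bar m_H^2-2\bar m_L^2,\\
R_1&=|M_1|^2+\tfrac{11}2(\bar m_e^2+D_{B-L}),\\
R_2&=|M_2|^2-\tfrac16(\bar m_e^2-4\bar m_L^2-3D_{B-L}),\\
R_3&=|M_3|^2-\tfrac1{16}(9\bar m_{ud}^2-5\bar m_e^2+13D_{B-L}).
\end{aligned}$$

Suppose that all sfermions have squared mass $m_0^2$ at $t_0$, with arbitrary Higgs masses. Let $r_a=[1-2b_ag_a^2(t_0-t)]^{-1}$. Inserting (4.3), we find

$$R_a=r_a^2|M_a|^2+k_a(1-r_1)S,\qquad k_a=\big(\tfrac{11}6,\tfrac5{66},-\tfrac5{33}\big).\tag{4.4}$$

These three equations contain the single unknown $t_0$, so they give two sum rules. The common mass is $m_0^2=\tfrac8{33}(1-r_1)S-D_{B-L}$.

If the Higgs masses also equal $m_0^2$, then $S=0$ and $R_a=|M_a(t_0)|^2$. For non-zero gaugino masses, the four sum rules are

$$S=D_H=0,\qquad I_{g_2}=\frac{|I_{B_1}|}{\sqrt{R_1}}-\frac{33}5\frac{|I_{B_2}|}{\sqrt{R_2}},\qquad I_{g_3}=\frac{|I_{B_1}|}{\sqrt{R_1}}+\frac{11}5\frac{|I_{B_3}|}{\sqrt{R_3}} .\tag{4.5}$$

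Gaugino mass unification at the same scale requires $R_1=R_2=R_3$. The rules of [1] that involve only gauge couplings and gaugino masses need no modification.

### 4.3 Model-specific sum rules

**General gauge mediation.** Take $m_i^2(t_0)=\sum_aC_a(i)g_a^4\mathcal A_a$, with no extra Higgs contributions. Equation (4.3) gives

$$S=D_{B-L}=D_H=0,\qquad R_a=|M_a(t_0)|^2+\tfrac12b_ag_a^4(t_0)\mathcal A_a .$$

The first two rules are the trace relations of [14]. The third is an exact counterpart of the rule $D_Z=0$ of [1].

**Minimal gauge mediation.** Here $g_a^4\mathcal A_a=2|M_a|^2$ at $t_0$. The last two equations of (4.5) then hold with $R_a$ replaced by $R_a/(1+b_a)$.

**Anomaly mediation.** This spectrum is not flavour-universal, but it also satisfies (4.1). Its soft terms arise from evaluating the supersymmetric wave-function factors at $t+\eta z+\bar\eta z^*$, with $z\propto m_{3/2}$ and $\eta=\theta^2$ [15]. By appendix A this only multiplies the conserved matrix by a scalar, so $K_0=0$.

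For the sleptons, put $m=m_{3/2}/16\pi^2$. Up to family-independent terms, $A_i=-3mh_i$ and $2L_{ii}=E_{ii}=|m|^2(6h_i^2+2\rho_eh_i)$. This is (4.2) with $\beta=-3m$. Adding a universal $m_0^2$ changes neither conclusion.

### 4.4 Sum rules summary

The table counts real sum rules in the scalar sector, omitting the 24 lepton flavour zeros. The middle column counts what follows from the four invariants of [5] and the third line of (4.1). The two gauge mediation rows assume no extra Higgs contributions.

| Hypothesis | Approximate [1] | Previously exact | Exact, this work |
|---|---|---|---|
| Flavour-universality | 2 | 2 | **13** |
| Sfermion unification, free Higgs masses | 5 | 2 | **15** |
| Scalar unification | 7 | 4 | **17** |
| General gauge mediation | 6 | 4 | **16** |
| Minimal gauge mediation | 8 | 5 | **18** |

### 4.5 Discussion

So far "exact" has meant exact at one loop. For the new flavour rules we can go further.

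**Result 6** (appendix D). *In the $\overline{\rm DR}'$ scheme, the 11 new rules in (4.1) are preserved by every two-loop term that contains a gauge coupling or a trace over families. The remaining terms break the underlying conservation laws only through products of squared Yukawa couplings of two different generations.*

**Advantages**

- The sum rules need no assumption about the size of the Yukawa couplings, mixing angles or phases.
- The rules (4.1) do not require a desert. A violation beyond higher-order corrections would exclude flavour-universal and anomaly mediation together, whatever flavour-blind physics lies in between.
- Neutrino Yukawa couplings enter the squark equations only through flavour-blind terms. The rule $K_0=0$ therefore holds in seesaw models too.

**Limitations**

- The new invariants contain inverse Yukawa matrices. Testing them requires small splittings and light-generation trilinear couplings, which will be hard to measure.
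- The rule $D_{B_{13}}=0$ of [1] is not among our exact rules. Neither is one singlet rule in each of the last four rows of the table. These remain useful approximations.
- Results 4 and 5 refer to the whole class of flavour-blind evolutions. They do not exclude further relations that depend on the specific MSSM values of $\rho_f,\rho_f',\chi_i$.
- Result 6 does not cover the $D_{L_i}$ or the $J_r$.

## 5 Conclusions & outlook

The one-loop flavour equations of the MSSM have considerably more conservation laws than was known. They raise the number of invariants containing scalar masses from four to 23, and they give exact tests of the common breaking mechanisms with full flavour mixing. For flavour-blind evolution, we have found all invariants and all sum rules for flavour-universality.

Two questions remain. One is whether the MSSM itself has further algebraic invariants with scalar masses. The other is how to express $K_0=0$ through pole masses and flavour observables, including threshold corrections.

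## A Deriving the squark RGIs

Let $\eta,\bar\eta$ be commuting symbols with $\eta^2=\bar\eta^2=0$, exchanged by conjugation. Define

$$\mathbf y_f=y_f+\eta a_f,\qquad Z_i=1-\eta\bar\eta\,m_i^2,\qquad\omega_f=1+\eta\bar\eta\,m_{H_f}^2,$$

$$\mathcal U_f=\mathbf y_f^{-1}Z_f(\mathbf y_f^{\dagger})^{-1}=w_f-\eta A_fw_f-\bar\eta\,w_fA_f^\dagger+\eta\bar\eta N_f .\tag{A.1}$$

Also put $\Gamma_F=\gamma_F+\eta\gamma_F'$, $\Gamma_f=2y_fy_f^\dagger+4\eta\,a_fy_f^\dagger$ and $\varrho_f=\rho_f+\eta\rho_f'$. Comparing coefficients of $1,\eta,\bar\eta,\eta\bar\eta$ shows that (2.1) is equivalent to

$$\begin{aligned}
\dot{\mathbf y}_f&=\Gamma_f\mathbf y_f+\mathbf y_f\Gamma_F+\varrho_f\mathbf y_f,\\
\dot Z_f&=-4\omega_f\mathbf y_fZ_F^{-1}\mathbf y_f^\dagger+\Gamma_fZ_f+Z_f\Gamma_f^\dagger-\eta\bar\eta\chi_fZ_f,\\
\dot Z_F&=-2\textstyle\sum_f\omega_f\,\mathcal U_f^{-1}+\Gamma_F^\dagger Z_F+Z_F\Gamma_F-\eta\bar\eta\chi_FZ_F .
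\end{aligned}\tag{A.2}$$

The first two equations give

$$\dot{\mathcal U}_f=-4\omega_fZ_F^{-1}-\Gamma_F\,\mathcal U_f-\mathcal U_f\Gamma_F^\dagger+\sigma_f\,\mathcal U_f,\qquad\sigma_f=-\varrho_f-\varrho_f^*-\eta\bar\eta\chi_f .\tag{A.3}$$

Now consider the anti-Hermitian matrix

$$\mathcal C=\mathcal U_uZ_Q\,\mathcal U_d-\mathcal U_dZ_Q\,\mathcal U_u=C+\eta C_1-\bar\eta C_1^\dagger+\eta\bar\eta C_2 .$$

The terms with $\omega_f$ contribute $-6\omega_u\mathcal U_d-6\omega_d\mathcal U_u$ to the derivative of each of the two products. They cancel in the difference, and so

$$\dot{\mathcal C}=-\Gamma_Q\,\mathcal C-\mathcal C\,\Gamma_Q^\dagger+(\sigma_u+\sigma_d-\eta\bar\eta\chi_Q)\,\mathcal C .\tag{A.4}$$

The terms with $\Gamma_Q$ can be removed by a *change of frame*

$$\mathcal U_f\to g\,\mathcal U_fg^\dagger,\qquad Z_Q\to (g^{\dagger})^{-1}Z_Qg^{-1},\qquad g=g_0+\eta g_1,$$

with $\dot g=g\Gamma_Q$. In that frame $\mathcal C$ is conserved up to a scalar factor.

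With $G=C_1C^{-1}$ and $K$ as in (3.1), there is a unique factorisation

$$\mathcal C=(1+\eta G)(1-\eta\bar\eta K)\,C\,(1+\bar\eta G^\dagger).\tag{A.5}$$

Hence a change of frame sends $K\to g_0Kg_0^{-1}$. Multiplying $\mathcal C$ by the scalar $\lambda_0(1+\eta\lambda_1)(1+\bar\eta\lambda_1^*)(1-\eta\bar\eta\lambda_2)$ sends $K\to K+\lambda_2$. Applying these two rules to (A.4) gives (3.2).

For flavour-universal soft terms, $\mathcal C$ equals $C$ times such a scalar, with $\lambda_2=m_Q^2+m_u^2+m_d^2$. This is the boundary value used in section 4.1.

## B Deriving the slepton RGIs

We drop the label $e$ on $a,\rho,\rho'$ and write $m_H^2=m^2_{H_d}$. In the diagonal basis, (2.1) reads

$$\begin{aligned}
\dot y_i&=(3h_i+\rho)y_i,\qquad\quad\dot a_{ij}=(4h_i+5h_j+\rho)a_{ij}+\delta_{ij}\rho'y_i,\\
\dot L_{ij}&=(h_i+h_j)L_{ij}+2y_iy_jE_{ij}+2(a^\dagger a)_{ij}+\delta_{ij}(2m_H^2h_i+\chi_L),\\
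\dot E_{ij}&=2(h_i+h_j)E_{ij}+4y_iy_jL_{ij}+4(aa^\dagger)_{ij}+\delta_{ij}(4m_H^2h_i+\chi_e).
\end{aligned}$$

In particular $\dot A_i=6h_iA_i+\rho'$, and $h_i-h_j$ has logarithmic derivative $6(h_i+h_j)+2\rho$.

**Diagonal entries.** For $i\neq k$ we find

$$\frac{d}{dt}\frac{(2h_i+h_k)|a_{ik}|^2}{(h_i-h_k)^2}=4|a_{ik}|^2,$$

$$\frac d{dt}\frac{|a_{ik}|^2+|a_{ki}|^2}{h_i-h_k}=6h_i\frac{|a_{ik}|^2+|a_{ki}|^2}{h_i-h_k}-4|a_{ik}|^2-2|a_{ki}|^2 .$$

These identities cancel the off-diagonal trilinear couplings in $\dot D_{L_i}$ and $\dot s_i$. With $p_i=w_iA_i$ and $q_i=w_is_i$ we are left with

$$\begin{aligned}
\dot w_i&=-6-2\rho w_i,&\dot p_i&=-2\rho p_i+\rho'w_i,\\
\dot D_{L_i}&=2\chi_L-\chi_e,&\dot q_i&=-2\rho q_i+6m_H^2+(\chi_L+\chi_e)w_i-2\,\mathrm{Re}(\rho'^*p_i).
\end{aligned}\tag{B.1}$$

Taking differences between generations gives the equations for $\alpha_{ij}$ and $\kappa_{ij}$, and the first five invariants in (3.4).

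**Off-diagonal entries.** For $i\ne j$ let $\partial=d/dt-(5h_i+4h_j+\rho)$. Then $\partial n_{ij}=\partial a_{ji}^*=0$. The first three parts of $T_{ij}$ satisfy

$$\begin{aligned}
\partial(y_iE_{ij}+y_jL_{ij})&=4y_i(aa^\dagger)_{ij}+2y_j(a^\dagger a)_{ij},\\
\partial\sum_{k\neq i}\frac{y_ia_{ik}a_{jk}^*}{h_i-h_k}&=-4y_i\sum_{k\ne i}a_{ik}a_{jk}^*+\frac{\rho'^*y_iy_ja_{ij}}{h_i-h_j},\\
\partial\sum_{k\neq j}\frac{y_ja_{ki}^*a_{kj}}{h_j-h_k}&=-2y_j\sum_{k\ne j}a_{ki}^*a_{kj}-\frac{\rho'^*y_iy_ja_{ij}}{h_i-h_j}.
\end{aligned}$$

The sum of these is $(4h_iA_i+2h_jA_j)a_{ji}^*$. The last part of $T_{ij}$ cancels it, because $(2A_i+A_j)/3-\alpha_{ij}$ has derivative $4h_iA_i+2h_jA_j$. Thus $\partial T_{ij}=0$, which proves Result 2.

The $w_i,p_i,q_i,D_{L_i}$ and the off-diagonal invariants form coordinates on the 39-dimensional space of lepton parameters in this basis. The independence of (3.4) follows.

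## C Completeness

### C.1 A rank lemma

On the 27-dimensional space of numerical Hermitian matrices $(U,Q,D)$, consider the vector fields

$$X=(2Q^{-1},U^{-1},0),\qquad Y=(0,D^{-1},2Q^{-1}),$$

and the scalings $\mathcal E_U=(U,0,0)$, $\mathcal E_Q=(0,Q,0)$, $\mathcal E_D=(0,0,D)$.

**Lemma.** *At a generic point, $X$, $Y$ and their iterated brackets span a space $\mathfrak D_0$ of dimension 17, which contains $\mathcal E_U-\mathcal E_D$. Adding the three scalings gives dimension 19.*

*Proof.* Both fields conserve $C=UQD-DQU$ and $(\det Q)^2/(\det U\det D)$. Hence $\dim\mathfrak D_0\le17$. The scalings change the second quantity and the normalisation of $C$ independently, so the last statement follows from the first.

Generic ranks are unchanged by complexification. At fixed invertible $C$ we use the complex coordinates $A=UQ$ and $B=DQ$. Then $Q=C^{-1}c$ with $c=[A,B]$. On this 18-dimensional space,

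$$X=(3,BA^{-1}),\qquad Y=(AB^{-1},3).$$

Let $\mathcal E_A=(A,0)$ and $\mathcal E_B=(0,B)$, so that $\mathcal E_U-\mathcal E_D=\mathcal E_A-\mathcal E_B$. Both fields preserve $\mathfrak D_0$, since $X$ and $Y$ are homogeneous in $A$ and in $B$. We work near a generic point, where all spans have constant rank. There $\mathfrak D_0$ and $\mathfrak D=\mathfrak D_0+\mathrm{span}(\mathcal E_A,\mathcal E_B)$ are closed under brackets.

*Step 1: three simple fields in $\mathfrak D_0$.* Let $A$ have eigenvalues $\lambda_i$ and eigenprojectors $\Pi_i$. In the coordinates $(A,\hat B)$ with $\hat B=BA^{-1/3}$, the field $X$ is the translation $(3,0)$. With $N=\hat B^{-1}$, the field $Y$ is

$$\delta A=A^{2/3}N,\qquad\delta\hat B=3A^{-1/3}+\hat B\,\Xi,\qquad \Xi=A^{1/3}\,\delta(A^{-1/3}).$$

In the eigenbasis of $A$,

$$\Xi_{jj}=-\tfrac13\lambda_j^{-1/3}N_{jj},\qquad\Xi_{jk}=N_{jk}\Big(\frac{\lambda_j^{2/3}-\lambda_k^{2/3}}{\lambda_j-\lambda_k}-\lambda_k^{-1/3}\Big)\quad(j\ne k).$$

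Therefore $Y=\sum_i(\lambda_i^{2/3}Y_i+\lambda_i^{-1/3}\hat V_i)$, where $Y_i$ and $\hat V_i$ commute with $X$, and

$$\hat V_i:\quad\delta A=0,\quad\delta\hat B=2\Pi_i+\tfrac23N_{ii}\hat B\Pi_i .$$

Repeated brackets with $X$ differentiate only the six coefficient functions. The functions $(\lambda_i+s)^{2/3}$ and $(\lambda_i+s)^{-1/3}$ of $s$ are linearly independent, so their Wronskian is generically non-zero. Hence each $\hat V_i$ lies in $\mathfrak D_0$. Returning to $(A,B)$ and rescaling, we obtain

$$V_i=\big(0,\;3\Pi_i+(B^{-1})_{ii}B\Pi_i\big)\in\mathfrak D_0 .$$

*Step 2: functions of $A$ and of $B$.* For $i\ne j$, direct differentiation gives

$$[V_i,V_j]=3(B^{-1})_{ij}(B^{-1})_{ji}\,\big(0,B(\Pi_i-\Pi_j)\big).$$

Thus for every polynomial $\phi$ in $A$ we have, modulo $\mathfrak D_0$,

$$(0,B\phi)\equiv\tfrac13\mathrm{tr}(\phi)\,\mathcal E_B,\qquad(0,\phi)\equiv-\tfrac19\mathrm{tr}(\phi B^{-1})\,\mathcal E_B .\tag{C.1}$$

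The same holds with the roles of $A$ and $B$ exchanged.

The bracket of $(0,A)$ with $(B,0)$ is $\mathcal E_A-\mathcal E_B$. We can also evaluate it from (C.1). The derivative of $\mathrm{tr}(BA^{-1})$ along $(0,A)$ is 3, and so is that of $\mathrm{tr}(AB^{-1})$ along $(B,0)$. This gives $-\tfrac13(\mathcal E_A-\mathcal E_B)$ modulo $\mathfrak D_0$. Comparing the two, $\mathcal E_A-\mathcal E_B\in\mathfrak D_0$. It remains to show that $\dim\mathfrak D=18$.

*Step 3: directions that fix $c$.* By (C.1), $\mathfrak D$ contains $(0,A^k)$ and $(B^l,0)$. Up to constants these are the Hamiltonian fields of $\mathrm{tr}A^{k+1}$ and $\mathrm{tr}B^{l+1}$ for the symplectic form $\mathrm{tr}(dA\wedge dB)$. Their brackets are the Hamiltonian fields of $\mathrm{tr}A^kB^l$.

Take $\mathrm{tr}A^k$ and $\mathrm{tr}B^k$ for $k=1,2,3$, and $\mathrm{tr}A^kB^l$ for $k,l=1,2$. These ten functions are independent: for Hermitian matrices they encode six eigenvalues and the four independent moduli of a CKM matrix. They are invariant under conjugation, so their Hamiltonian fields preserve $c$.

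The differential $dc$ has rank 8, since only multiples of the identity commute with a generic pair. Its kernel therefore has dimension 10, and is contained in $\mathfrak D$.

*Step 4: directions that move $c$.* The fields $(0,BA)$ and $(AB,0)$ in $\mathfrak D$ change $c$ by $cA$ and $cB$. Their brackets with a field $(\delta A,\delta B)$ in $\ker dc$ change $c$, up to sign, by $c\,\delta A$ and $c\,\delta B$.

A matrix $\delta A$ occurs in $\ker dc$ exactly when $[\delta A,B]$ lies in the image of $[A,\cdot\,]$. Equivalently, $\delta A$ is orthogonal under the trace to $c$ and $[A^2,B]$. Likewise, the matrices $\delta B$ that occur are those orthogonal to $c$ and $[A,B^2]$.

The matrices $c$, $[A^2,B]$ and $[A,B^2]$ are generically independent, as one sees by taking $A$ diagonal and $B$ a cyclic permutation. The two sets of variations therefore span the 8-dimensional space orthogonal to $c$. Since $c$ is invertible, $dc(\mathfrak D)$ has dimension 8, and $\dim\mathfrak D=10+8$. ∎

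### C.2 The directions generated by flavour-blind evolution

Let $\mathfrak g$ be the Lie algebra generated by the vector fields (2.1), for all constant values of the free functions. It contains the *drift*, in which all free functions vanish, and the field multiplying each free function.

**Leptons.** In (B.1) the drift shifts all $w_i$ equally. It is separated from the quark drift by a bracket with the $\rho_e$ field. The $\rho_e$ field itself gives a second direction.

The $\rho_e'$ fields and their brackets with the drift move $p_i$ by complex multiples of $w_i$ and of 1, giving four directions. The $\chi$ fields and their brackets move $q_i$ by multiples of $w_i$ and of 1, and shift the $D_{L_i}$, giving three more. These nine directions span the level sets of (3.4), whose dimension is $39-30$.

**Quarks.** Consider all Hermitian triples $(\mathcal U_u,Z_Q,\mathcal U_d)$ with positive definite lowest components. They form a space of dimension 108. By the factorisation used in (A.5), a change of frame brings each triple to the form (A.1) with $Z_Q=1-\eta\bar\eta m_Q^2$. The flavour parameters obtained in this way are unique up to a unitary change of basis.

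We may thus work on this space and drop $\Gamma_Q$. The drift becomes $-2(X+Y)$. The free functions, together with scalar changes of frame, supply the fields $\lambda\mathcal E_U,\lambda\mathcal E_Q,\lambda\mathcal E_D$ for every $\lambda$ in the four-dimensional algebra of real polynomials in $\eta,\bar\eta$.

We have $[\lambda\mathcal E_U,X+Y]=-\lambda X$, and similarly for $Y$. Also $[\lambda\xi,\lambda'\xi']=\lambda\lambda'[\xi,\xi']$. Hence $\mathfrak g$ contains $\lambda\xi$ for every field $\xi$ of the lemma. At a point with generic lowest components these span $4\times19=76$ dimensions, since the system is triangular in powers of $\eta,\bar\eta$.

The map to $\mathcal C$ is a submersion. Indeed, a variation of the triple by congruence gives $\delta\mathcal C=\mathcal G\mathcal C+\mathcal C\mathcal G^\dagger$ with arbitrary $\mathcal G(\eta,\bar\eta)$, and $\mathcal G=\tfrac12\delta\mathcal C\,\mathcal C^{-1}$ produces any anti-Hermitian $\delta\mathcal C$. The sets on which $\mathcal C$ is fixed up to a scalar thus have dimension $108-32=76$. By (A.4), $\mathfrak g$ is tangent to them, so it spans their tangent spaces.

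### C.3 Proofs of Results 4 and 5

**Result 4(a).** A conserved function is annihilated by $\mathfrak g$. Locally it therefore depends only on (3.4) and on $\mathcal C$ up to a scalar. By (A.5) and frame independence, it depends on $\mathcal C$ only through the pair $(C,K)$, modulo $GL(3,\mathbb C)$ and shifts of $K$.

These pairs form an 18-dimensional space, with $KC=CK^\dagger$. If $K$ has distinct eigenvalues, an infinitesimal stabiliser of the pair is a polynomial $p(K)$ of degree at most two with $p(K)C+Cp(K)^\dagger=0$. Its coefficients must be imaginary, so the stabiliser has dimension 3. The orbits have dimension 15 and are labelled locally by $\mathrm{tr}K$, $\mathrm{tr}K^2$ and $\mathrm{tr}K^3$. Removing the shift leaves (3.3).

**Result 4(b).** The derivative of $I$ along each generator is constant, so every bracket annihilates $I$. This includes all $\lambda X$, $\lambda Y$ and their brackets. By the lemma, $\eta\bar\eta(\mathcal E_U-\mathcal E_D)$ then annihilates $I$. This field is the difference of the $\chi_d$ and $\chi_u$ fields, so $c_u=c_d$.

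**Result 5.** The matrix $KC$ is affine in the squark masses. Taking $\mathcal G\propto\eta\bar\eta$ above shows that it ranges over all anti-Hermitian matrices. Hence $K_0=0$ imposes eight independent conditions. The other 29 are independent by appendix B, so the solutions of (4.1) form an analytic manifold.

Fix the ratio $(w_1-w_2)/(w_2-w_3)$, and let $\Sigma$ be a connected component of the corresponding solution set. The scaling $a_f\to\epsilon a_f$, $m_i^2\to\epsilon^2m_i^2$ preserves (4.1). Thus $\Sigma$ contains a point $x$ with vanishing soft terms and generic quark Yukawa matrices. This point is flavour-universal.

We use Krener's theorem [16]: *if a family of smooth vector fields on a manifold generates a Lie algebra that spans the tangent space at $x$, then the points reached from $x$ by following these fields successively, in one time direction, contain an open set in every neighbourhood of $x$.*

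By section C.2, the theorem applies to the level set of dimension $76+9$ through $x$. This level set projects openly into $\Sigma$. For leptons this is immediate. For quarks, (A.5) shows that $K_0=0$ means $\mathcal C=\lambda\,gC'g^\dagger$, with $\lambda$ a scalar and $C'$ numerical. Every $C'$ near the value of $C$ at $x$ is congruent to that value by a matrix near the identity, which can be absorbed into $g$.

The reachable spectra therefore contain an open subset of $\Sigma$. An analytic function that vanishes there vanishes on all of $\Sigma$. ∎

## D Two-loop terms

In the $\overline{\rm DR}'$ scheme, the two-loop soft equations follow from the anomalous dimensions by the substitution used in appendix A, up to terms proportional to the unit matrix [11].

Every two-loop term in the anomalous dimensions [13] that contains a gauge coupling or a family trace is a scalar times $1$, $h_f$ or $y_fy_f^\dagger$. Such terms change only the scalar coefficients in the equations for $Z_F$ and $\mathcal U_f$. The cancellation leading to (A.4) holds for any values of these coefficients.

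With $\varepsilon=1/16\pi^2$, the remaining terms are $-2\varepsilon\sum_fh_f^2$ for the doublets and $-2\varepsilon\,y_f\gamma_Fy_f^\dagger$ for the singlets. Put $\mathcal H_f=\omega_f(\mathcal U_fZ_F)^{-1}$. Up to a change of frame, these terms add

$$\delta\dot Z_F=4\varepsilon Z_F\sum_f\mathcal H_f^2,\qquad\delta\dot{\mathcal U}_f=4\varepsilon\,\omega_f\sum_{f'}\mathcal H_{f'}Z_F^{-1},$$

where both sums run over the singlets that couple to $F$.

For quarks, we use $\mathcal U_fZ_Q\mathcal H_f=\omega_f$ and $\mathcal H_f\,\mathcal U_f=\omega_fZ_Q^{-1}$. The derivative of $\mathcal U_uZ_Q\,\mathcal U_d$ acquires

$$8\varepsilon\big(\omega_u\mathcal H_u\mathcal U_d+\omega_d\,\mathcal U_u\mathcal H_d^\dagger+\omega_u\omega_dZ_Q^{-1}\big).$$

Subtracting the Hermitian conjugate gives

$$\delta\dot{\mathcal C}=-8\varepsilon\big(\mathcal H_u\,\mathcal C\,\mathcal H_u^\dagger+\mathcal H_d\,\mathcal C\,\mathcal H_d^\dagger\big).\tag{D.1}$$

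The matrix $\mathcal CZ_Q=[\mathcal U_uZ_Q,\mathcal U_dZ_Q]$ has zero diagonal in the eigenbasis of either $\mathcal H_f$. Moreover $\mathcal H_f^\dagger Z_Q=Z_Q\mathcal H_f$. Each term of (D.1) therefore multiplies an entry of $\mathcal CZ_Q$ by two *different* eigenvalues of $\mathcal H_f$. The largest such products have lowest components $y_t^2y_c^2$ and $y_b^2y_s^2$.

For flavour-conserving sleptons, $\mathcal U_eZ_L$ is diagonal, with entries $\nu_i=w_i(1-\eta A_i-\bar\eta A_i^*-\eta\bar\eta s_i)$. Their differences factorise:

$$\nu_i-\nu_j=(w_i-w_j)(1-\eta\alpha_{ij})(1-\bar\eta\alpha_{ij}^*)(1-\eta\bar\eta\kappa_{ij}).$$

The three new slepton rules thus state that $(\nu_1-\nu_2)/(\nu_2-\nu_3)$ is independent of $\eta$ and $\bar\eta$. At two loops, $\dot\nu_i=\tau+\sigma\nu_i+8\varepsilon\omega_e^2/\nu_i$, with $\tau$ and $\sigma$ independent of $i$. Therefore

$$\frac d{dt}\log(\nu_i-\nu_j)=\sigma-8\varepsilon\,(\mathcal H_e)_{ii}(\mathcal H_e)_{jj}\qquad(i\neq j).\tag{D.2}$$

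The scalar $\sigma$ cancels in the ratio. Equations (D.1) and (D.2) prove Result 6.
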